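\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\adis}{\widehat{\operatorname{dis}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
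\newcommand{\aChow}{\widehat{\operatorname{CH}}}
\newcommand{\aLChow}{\widehat{\operatorname{CH}}{}^1_{L^1}}
\newcommand{\ach}{\widehat{\operatorname{ch}}}
\newcommand{\atd}{\widehat{\operatorname{td}}}
\newcommand{\ac}{\widehat{c}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The arithmetic relative Bogomolov inequality]%
{A short proof of the relative Bogomolov inequality \\ for arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we will give a short proof of the theorem of Kawaguchi and
Moriwaki that the arithmetic discriminant divisor of a Hermitian vector bundle
on a family of nodal curves is weakly positive at a point where the fiber is
smooth and the bundle is semistable. We need neither Einstein-Hermitian metrics
nor the degeneration theory of Quillen metrics. As a result, the finiteness and
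poly-stability assumptions at the complex points can be removed.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we will reprove and strengthen the relative Bogomolov inequality
of Kawaguchi and Moriwaki \cite{KM}. The guiding idea is to build small sections
out of classes in $H^1$, because such classes are easy to estimate, whatever the
metric may be.

First, let us recall the problem. Let $f : X \to Y$ be a projective morphism of
regular arithmetic varieties whose complex fibers are connected nodal curves.
To a Hermitian vector bundle $\ov{E}$ of rank $r$ on $X$ one attaches the
discriminant divisor
\[
\adis_{X/Y}(\ov{E}) = f_*\left(2r\,\ac_2(\ov{E}) - (r-1)\,\ac_1(\ov{E})^2\right).
\]
Its geometric counterpart is weakly positive at every point with a smooth fiber
on which $E$ is semistable (Moriwaki \cite{MoRB}). For an arithmetic surface,
semistability on the generic fiber makes its degree non-negative (Miyaoka
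\cite{Mi}, Moriwaki \cite{MoBG}, Soul\'e \cite{So}). We will prove the following
(for weak positivity, see \S\ref{subsec:wp}).

\begin{IntroTheorem}[cf. Theorem~\ref{thm:main}]
Let $y$ be a closed point of $Y_{\QQ}$ such that $f$ is smooth over $y$ and
$E|_{X_{\bar{y}}}$ is semistable. Let $S$ be a relatively compact subset of
$Y(\CC)$ over which the fibers are smooth. Then $\adis_{X/Y}(\ov{E})$ is weakly
positive at $y$ with respect to $S$.
\end{IntroTheorem}

Theorem~8.1 of \cite{KM}, which contains their Theorem~A, is the case where $S$
is finite and $E$ is poly-stable on each fiber over $S$. In the above form, if
$Y$ is projective, $S$ may be the set of all complex points with a smooth fiber.
(The Cornalba-Harris-Bost inequality, Theorem~B of \cite{KM}, is a separate
result and is not treated here.)

The proof in \cite{KM} studies the determinant of the cohomology of a positive
twist of $\Sym^n(E \otimes E^{\vee})$. It has three difficulties to overcome.

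The first one is to find small sections. In \cite{KM} they come from the
cokernel of the restriction of $H^0$ to a multisection. This calls for a
Riemann-Roch formula for generically finite morphisms, a comparison of four
metrized determinants, and Gromov's inequality between sup-norms and
$L^2$-norms. We twist negatively instead, so that only $H^1$ is left. Our
section is a wedge of coboundaries, and the norm of each coboundary is at most
that of an explicit Dolbeault representative.

The second one is to bound the analytic torsion. In \cite{KM} this is done for
flat metrics by means of \cite{BV}, and the general case is reduced to that one
by the Kobayashi-Hitchin correspondence and Donaldson's Lagrangian. This
reduction uses both of their assumptions on $S$. We bound the torsion for the
given metric directly, by a two-term approximation of the heat kernel
(cf. Proposition~\ref{prop:heat}).

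The third one is the presence of singular fibers, for which \cite{KM} extends
the Riemann-Roch formula by using the theorem of Bismut and Bost \cite{BB}. We
apply the formula only away from these fibers. Our estimates are linear in the
area of the fiber, and the area grows logarithmically. Hence the same estimates
show that the poles of our sections are negligible.

Apart from the foundations of arithmetic intersection theory
\cite{GSInt,GSCh} and textbook facts on cohomology and heat kernels, we quote
two theorems. They are the arithmetic Riemann-Roch theorem of Gillet and
Soul\'e (Theorem~\ref{thm:GS}) and the semistability of tensor products in
characteristic zero. Both are needed in \cite{KM} as well.

Finally, let us indicate what is borrowed. The use of symmetric powers, of
products of finitely many sections on a multisection, and of Hadamard's
inequality follows \cite{MoRB} and \cite{KM}. The formulae of
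\S\ref{sec:chern} are, up to a normalization, those of \cite{So} and
\cite[\S 7]{KM}, and Lemma~\ref{lem:effective} is a one-sided variant of
\cite[Lemma~2.5.1]{KM}; we include their proofs. Rescaling the heat kernel by
$n$ goes back to Bismut and Vasserot \cite{BV}, and Vojta \cite{Vo} observed
that it gives a one-sided bound without positivity. For flat bundles, a bound
linear in the rank is due to Miyaoka (cf. \cite[Proposition~3]{So}). Our metric
on the fibers is the one used in \cite{BB}. Recently Zhang \cite{Zh2} proved a
height inequality which recovers the case of arithmetic surfaces without
Einstein-Hermitian metrics (see \cite{Zh3} for polarized bases). He also uses a
uniform heat kernel estimate for a rescaled metric, applied to bundles of fixed
rank on $\PP(E)$. His inequalities concern intersection numbers, whereas weak
positivity asks for sections on $Y$. For this we need an estimate which is
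uniform in the rank and up to the singular fibers.

\section{Arithmetic $L^1$-divisors}

\subsection{Weak positivity}
\label{subsec:wp}
We recall the definitions of \cite[\S\S 2--3]{KM}. Arithmetic varieties are
integral, flat and quasi-projective over $\ZZ$, and all of them will be regular.
Metrics and Green currents on them are compatible with complex conjugation. We
normalize $dd^c \log|w|^2 = \delta_0$, and write $a(\eta)$ for the class of
$(0,\eta)$.

An {\em $L^1$-divisor} on $Y$ is a pair $(Z,g)$ of a divisor $Z$ and a locally
integrable real function $g$ on $Y(\CC)$ whose curvature
$dd^c g + \delta_{Z(\CC)}$ is a locally integrable form. Dividing by the pairs
$(\zero(\phi), -\log|\phi|^2)$ of rational functions $\phi$, we get the group
$\aLChow(Y)$. For $S \subseteq Y(\CC)$, the classes whose curvature is
$C^{\infty}$ near $S$ form the subgroup $\aLChow(Y;S)$. For such a class, $g$ is
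an ordinary Green function near $S$.

Let $y$ be a closed point of $Y_{\QQ}$ and $\alpha \in \aLChow(Y;S)_{\QQ}$. We
call $\alpha$ {\em semi-ample at $y$ with respect to $S$} if some positive
multiple of it is represented by a pair $(Z,g)$ with $Z$ effective,
$y \notin \Supp(Z)$ and $g \geq 0$ on $S$. We call $\alpha$ {\em weakly positive
at $y$ with respect to $S$} if there are such semi-ample classes $\alpha_n$ with
\[
\alpha - \alpha_n = \sum_i p_{n,i}\,\beta_i + \sum_j a(q_{n,j}\,g_j).
\]
Here the $\beta_i$ and $a(g_j)$ are finitely many elements of
$\aLChow(Y;S)_{\QQ}$ independent of $n$, and the rational numbers $p_{n,i}$ and
the real numbers $q_{n,j}$ tend to $0$ as $n \to \infty$.

\subsection{A criterion for effectivity}

\begin{Lemma}
\label{lem:effective}
Let $(Z,g)$ be an $L^1$-divisor and $\Gamma$ a prime divisor on $Y$. If
$g \geq 0$ almost everywhere on an open set of $Y(\CC)$ meeting $\Gamma(\CC)$,
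then the multiplicity $\nu$ of $\Gamma$ in $Z$ is non-negative.
\end{Lemma}

\begin{proof}
In that open set, take a polydisc with coordinates $(w,w')$ on which
$Z(\CC) = \nu \{ w = 0 \}$. Average $g$ over $w'$ against a compactly supported
smooth probability measure, and then over the rotations of $w$. We get a radial
function $G \geq 0$ on a disc with $dd^c G + \nu\delta_0 = \psi$, where $\psi$
is locally integrable. In the variable $s = \log|w|^2$ this reads
\[
\frac{dG}{ds} = -\nu + \int_{|w|^2 < e^s} \psi .
\]
The right hand side tends to $-\nu$ as $s \to -\infty$. Thus $\nu < 0$ would
force $G \to -\infty$.
\end{proof}

\section{Families of nodal curves}

\subsection{Quillen metrics}
Let $\Sigma$ be a compact Riemann surface with a Hermitian metric, and $\ov{V}$
a Hermitian holomorphic vector bundle on $\Sigma$. In a coordinate $w$ and a
holomorphic frame, let $\rho = |\partial/\partial w|^2$ and let $h$ be the Gram
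matrix of $\ov{V}$. The area form and the Laplacian $\Delta = \db^*\db$ on
sections of $V$ are
\[
\mu = \frac{\sqrt{-1}}{2\pi}\,\rho\, dw \wedge d\bar{w},
\qquad
\Delta = -\rho^{-1}\left(\partial_w + h^{-1}(\partial_w h)\right)\partial_{\bar{w}} .
\]
We set $\vol(\Sigma) = \int_{\Sigma}\mu$.

Suppose $H^0(\Sigma,V) = 0$. We put $\zeta(s) = \Tr \Delta^{-s}$ and
$\det\Delta = \exp(-\zeta'(0))$. The inverse of the determinant of the
cohomology is $\bigwedge^m H^1(\Sigma,V)$, where $m = \dim H^1(\Sigma,V)$. Its
squared Quillen norm is $\det\Delta$ times the squared $L^2$-norm given by
harmonic forms. A harmonic form has the least norm in its class. Hence, by
Hadamard's inequality, if $(0,1)$-forms $\eta_i$ represent classes $\theta_i$,
then
\begin{equation}
\label{eqn:hadamard}
\|\theta_1 \wedge \cdots \wedge \theta_m\|_Q^2
\leq \det\Delta \cdot \prod_{i=1}^m \|\eta_i\|_{L^2}^2 .
\end{equation}

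\subsection{The area of the fibers}
\label{subsec:family}
From now on, $f : X \to Y$ is a projective morphism of regular arithmetic
varieties, and every fiber $X_z$ ($z \in Y(\CC)$) is a reduced connected curve
with at most ordinary double points. Then $f_{\CC}$ is flat, since it is an
equidimensional map of manifolds. Locally on $X(\CC)$ it has one of two forms.
\begin{enumerate}
\item[(I)] $(u,z) \mapsto z$. Here $\omega_{X/Y}^{-1}$ is generated by
$\partial_u$.
\item[(II)] $\{ uv = \tau(z) \} \ni (u,v,z) \mapsto z$, where $d\tau \neq 0$
because $X(\CC)$ is smooth. Here $\omega_{X/Y}^{-1}$ is generated by
$u\partial_u - v\partial_v$.
\end{enumerate}
Thus the points of $Y_{\QQ}$ with a singular fiber form a divisor, possibly
empty. Let $D$ be its closure in $Y$, and $U$ the largest open subset of
$Y \setminus D$ over which $f$ is flat. Then
$U(\CC) = Y(\CC) \setminus D(\CC)$. Since $f$ is flat over the points of
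codimension one, a prime divisor of $Y$ either meets $U$ or is a component of
$D$.

A class in $\aChow{}^2(X)$ has a representative $(Z,\eta)$ with $\eta$ locally
integrable \cite[1.3.5]{GSInt}. By Fubini's theorem, integration along the
smooth fibers preserves local integrability. So $(f_*Z, f_*\eta)$ is an
$L^1$-divisor, with smooth curvature on $U(\CC)$. This is the push-forward
$f_* : \aChow{}^2(X) \to \aLChow(Y;U(\CC))$ in the definition of $\adis_{X/Y}$.

We fix a $C^{\infty}$ Hermitian metric of the line bundle $\omega_{X/Y}$ on all
of $X(\CC)$, and give each smooth fiber the induced metric.

\begin{Lemma}
\label{lem:area}
Let $K \subseteq Y(\CC)$ be compact, and $g_D$ a Green function of $D$ with
$g_D \geq 1$ on $K$. Then there is a constant $C$ with
$\vol(X_z) \leq C g_D(z)$ for all $z \in K \cap U(\CC)$.
\end{Lemma}

\begin{proof}
Cover $f^{-1}(K)$ by finitely many relatively compact charts. A chart of type
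(I) contributes a bounded area. In a chart $\{ |u|,|v| < 1 \}$ of type (II), the
fiber is the annulus $|\tau(z)| < |u| < 1$, and $\mu$ is at most a constant
times $\sqrt{-1}\,du \wedge d\bar{u}/|u|^2$. So its area is at most a constant
times $\log^+|\tau(z)|^{-2}$. This is $O(g_D(z))$ because $\tau$ divides a local
equation of $D$.
\end{proof}

\subsection{Riemann-Roch away from the singular fibers}
The morphism $X_U = f^{-1}(U) \to U$ is flat, projective, and smooth over $\QQ$,
and the metrics on its complex fibers are K\"ahler. For a Hermitian vector
bundle $\ov{V}$ on $X$, let $\lambda(\ov{V})$ be the line bundle $\det Rf_*(V)$
on $U$ with the Quillen metric.

\begin{Theorem}[Gillet-Soul\'e {\cite[Theorem~7]{GSRR}}]
\label{thm:GS}
The Quillen metric is $C^{\infty}$ on $U(\CC)$, and in $\aChow{}^1(U)_{\QQ}$
\[
\ac_1(\lambda(\ov{V})) = f_*\left( (\ach(\ov{V}) \cdot T)^{(2)} \right),
\qquad
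T = \atd(f)\left(1 - a(R(\omega_{X/Y}^{-1}))\right) \in \aChow{}^*(X_U)_{\QQ}.
\]
\end{Theorem}

Here $R$ is a characteristic class in cohomology whose value is irrelevant to
us. The Todd class $\atd(f)$ restricts to $\atd(\ov{\omega}_{X/Y}^{-1})$ over
any open set of $U$ over which $f$ is smooth.

\begin{Corollary}
\label{cor:RR}
Let $\ov{M}$ be a Hermitian line bundle on $X$. There is
$\beta \in \aLChow(Y;U(\CC))_{\QQ}$ such that, for every Hermitian vector bundle
$\ov{W}$ on $X$ with $\ac_1(\ov{W}) = 0$ in $\aChow{}^1(X)_{\QQ}$,
\[
\ac_1(\lambda(\ov{W} \otimes \ov{M}))
= \left( f_*\ach_2(\ov{W}) + \rank(W)\,\beta \right)\big|_U .
\]
\end{Corollary}

\begin{proof}
Choose an integer $q > 0$ such that $f$ is smooth over $U[1/q]$. Over $U[1/q]$,
the class $T$ agrees with
$\atd(\ov{\omega}_{X/Y}^{-1})(1 - a(R(\omega_{X/Y}^{-1})))$, which is defined on
all of $X$. So on $X_U$ they differ by a class $(Z,0)$, where $Z$ is a
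$\QQ$-cycle lying over the primes dividing $q$. Taking the closure of $Z$, we
see that $T$ extends to a class $\widetilde{T} = 1 + \cdots$ on $X$. Now set
$\beta = f_*((\ach(\ov{M}) \cdot \widetilde{T})^{(2)})$ and use the
multiplicativity of $\ach$.
\end{proof}

\section{An upper bound for analytic torsion}

\subsection{Almost flat bundles}
For a matrix-valued function $\phi$ on the unit disc, we set
\[
[\phi] = \sum_{i+j \leq 3} \frac{1}{i!\,j!}
\sup \left| \partial_w^i \partial_{\bar{w}}^j \phi \right|,
\]
where $|\cdot|$ is the operator norm. Leibniz's rule gives
$[\phi \otimes \psi] \leq [\phi][\psi]$. We say that $(\Sigma,\ov{V})$ is
{\em almost flat} if every point of $\Sigma$ is the center of a coordinate disc
$\{ |w| < 1 \}$ with a holomorphic frame of $V$, in which $\rho - 1$ and $h - 1$
vanish at $0$ together with their first derivatives, and
$[\rho - 1], [h-1] \leq 1/2$.

\begin{Proposition}
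\label{prop:heat}
There is an absolute constant $c$ such that, if $(\Sigma,\ov{V})$ is almost flat
and $H^0(\Sigma,V) = 0$, then $|\zeta(0)|$ and $-\zeta'(0)$ are at most
$c \rank(V) \vol(\Sigma)$.
\end{Proposition}

\begin{proof}
In this proof $0 < t \leq 1$, matrices are measured by the operator norm, and
all implied constants are absolute.

{\bf Step 1.} We construct an approximate solution of the heat equation. Fix
$x \in \Sigma$, a disc centered at $x$ as above, and a unit vector $e \in V_x$,
which we extend as a constant in the frame. By Taylor's formula,
\[
\Delta = -\partial_w\partial_{\bar{w}}
+ \left(P(w) + O(|w|^3)\right)\partial_w\partial_{\bar{w}}
+ \left(Q(w) + O(|w|^2)\right)\partial_{\bar{w}},
\]
where $P$ and $Q$ are homogeneous polynomials in $w, \bar{w}$ of degrees $2$ and
$1$ with matrix coefficients of size $O(1)$. Put $\xi = w/\sqrt{t}$ and
$\varphi = t^{-1}e^{-|\xi|^2}$. Then
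$(\partial_t - \partial_w\partial_{\bar{w}})\varphi = 0$, and
\[
(P\partial_w\partial_{\bar{w}} + Q\partial_{\bar{w}})\varphi = \varphi\, q(\xi),
\qquad q(\xi) = (|\xi|^2 - 1)P(\xi) - \xi Q(\xi).
\]
For a polynomial $p$ in $\xi, \bar{\xi}$, differentiation gives
$(\partial_t - \partial_w\partial_{\bar{w}})(t\varphi\,p(\xi))
= \varphi\,(Lp)(\xi)$, where
\[
L(\xi^i\bar{\xi}^j) = \left(1 + \frac{i+j}{2}\right)\xi^i\bar{\xi}^j
- ij\,\xi^{i-1}\bar{\xi}^{j-1}.
\]
On polynomials of degree at most $4$, the operator $L$ is triangular and
invertible. So $p = -L^{-1}q$ has coefficients $O(1)$. Fix a smooth function
$\chi$ with compact support in the unit disc and $\chi = 1$ for $|w| \leq 1/2$,
and set
\[
\sigma_t = \chi\,\varphi\,(1 + t\,p(\xi))\,e .
\]
For $|w| < 1/2$, the terms $\varphi q$ and $\varphi Lp$ cancel in
$(\partial_t + \Delta)\sigma_t$, and we are left with
\[
\left(O(|w|^3)\partial_w\partial_{\bar{w}} + O(|w|^2)\partial_{\bar{w}}\right)(\varphi e)
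+ \left(O(|w|^2)\partial_w\partial_{\bar{w}} + O(|w|)\partial_{\bar{w}}\right)(t\varphi p e).
\]
This is bounded by $t^{1/2}\varphi$ times a fixed polynomial in $|\xi|$. The
same kind of bound holds trivially for $|w| \geq 1/2$, because
$t^{-1} \leq 4|\xi|^2$ there. Therefore
\begin{equation}
\label{eqn:defect}
|(\partial_t + \Delta)\sigma_t| = O(t^{-1/2}e^{-|\xi|^2/2}),
\qquad
\|(\partial_t + \Delta)\sigma_t\|_{L^2} = O(1).
\end{equation}

{\bf Step 2.} We estimate $\Theta(t) = \Tr e^{-t\Delta}$. Let $\mathcal{K}_t$ be
the kernel of $e^{-t\Delta}$. For $0 < \epsilon < t$,
\[
\sigma_t - e^{-(t-\epsilon)\Delta}\sigma_{\epsilon}
= \int_{\epsilon}^t e^{-(t-s)\Delta}(\partial_s + \Delta)\sigma_s\,ds .
\]
The heat operators are contractions of $L^2$, and $\sigma_{\epsilon}\mu$ tends
to $e\,\delta_x$ as $\epsilon \to 0$. Thus \eqref{eqn:defect} gives
$\|\sigma_t - \mathcal{K}_t(\cdot,x)e\|_{L^2} = O(t)$. On the other hand,
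substituting $w = \sqrt{t}\,\xi$ and expanding $\rho h$ to second order, we get
\[
\|\sigma_t\|_{L^2}^2 = \frac{1}{2t} + \Theta_0(x,e) + O(t^{1/2}),
\]
where $\Theta_0(x,e) = O(1)$ does not depend on $t$. Since
$\|\sigma_t\|_{L^2} = O(t^{-1/2})$, the same expansion holds for
$\|\mathcal{K}_t(\cdot,x)e\|_{L^2}^2$. Sum it over an orthonormal basis of
$V_x$ and integrate over $x$. The result is the squared Hilbert-Schmidt norm of
$e^{-t\Delta}$, which is $\Theta(2t)$. Hence, with
$\Lambda = \rank(V)\vol(\Sigma)$,
\[
\Theta(t) = \Lambda/t + \Theta_0 + O(\Lambda t^{1/2}),
\qquad \Theta_0 = O(\Lambda).
\]

{\bf Step 3.} From
$\zeta(s) = \Gamma(s)^{-1}\int_0^{\infty}\Theta(t)t^{s-1}dt$, we obtain
$\zeta(0) = \Theta_0$ and
\[
\zeta'(0) = -\Lambda - \Gamma'(1)\Theta_0
+ \int_0^1 \left(\Theta(t) - \frac{\Lambda}{t} - \Theta_0\right)\frac{dt}{t}
+ \int_1^{\infty}\Theta(t)\frac{dt}{t}.
\]
The last integral is positive, and the other terms are $O(\Lambda)$.
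\end{proof}

\subsection{Symmetric powers}

\begin{Corollary}
\label{cor:torsion}
Let $\ov{F}$ be a Hermitian vector bundle and $\ov{M}$ a Hermitian line bundle
on $X$, and let $K \subseteq Y(\CC)$ be compact. Give $\Sym^n(F)$ the quotient
metric from $\ov{F}{}^{\otimes n}$. There is a constant $C$ with the following
property. If $n \geq 2$, $z \in K \cap U(\CC)$ and
$H^0(X_z, \Sym^n(F) \otimes M) = 0$, then the Laplacian of
$\Sym^n(F) \otimes M$ on $X_z$ satisfies
\[
\log\det\Delta \leq C\, n\log n \cdot \rank(\Sym^n(F))\vol(X_z).
\]
\end{Corollary}

\begin{proof}
In a chart of type (I) or (II), parametrize the fiber through a point $x$ by
\[
w \mapsto (u + w, z)
\quad\text{or}\quad
w \mapsto (e^{w}u, e^{-w}v, z).
\]
For $x$ in a smaller chart, this map is defined on a disc of fixed radius less
than $1$, and is an embedding unless $x$ is a node. It sends
$\partial/\partial w$ to the given generator of $\omega_{X/Y}^{-1}$. Hence
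$\rho$, as well as the Gram matrices $h_F$ and $h_M$ of holomorphic frames on
the chart, are positive $C^{\infty}$ functions of $(x,w)$, even when $x$ is a
node. After a substitution $w \mapsto a_1 w + a_2 w^2$ and changes of frame of
the form $G_0 + G_1 w$, with coefficients smooth in $x$, all three are
$1 + O(|w|^2)$. As $f^{-1}(K)$ is compact, the radius of the resulting discs and
the bounds for the derivatives of $\rho$, $h_F$, $h_M$ can be taken independent
of $x \in f^{-1}(K)$.

Now multiply the metric of $X_z$ by a large number $\kappa$, and use
$\sqrt{\kappa}\,w$ as the coordinate. Each of the three functions $\phi(w)$ is
replaced by $\phi(w/\sqrt{\kappa})$, so that $[\phi - 1] \leq C_0/\kappa$ with a
uniform constant $C_0$. Therefore
\[
[h_F^{\otimes n} \otimes h_M - 1] \leq (1 + C_0/\kappa)^{n+1} - 1 \leq 1/2
\]
if $\kappa = C_1 n$ with a large constant $C_1 \geq 1$. The quotient metric on
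$\Sym^n(F)$ is the metric of the subbundle of symmetric tensors. So the Gram
matrix of $\Sym^n(F) \otimes M$ is the restriction of
$h_F^{\otimes n} \otimes h_M$ to a constant subspace, and the rescaled pair is
almost flat.

The rescaled fiber has area $\kappa\vol(X_z)$ and Laplacian $\Delta/\kappa$. If
$\tilde{\zeta}$ is the zeta function of the latter, then
$\zeta(s) = \kappa^{-s}\tilde{\zeta}(s)$. Thus
$\log\det\Delta = -\tilde{\zeta}'(0) + \tilde{\zeta}(0)\log\kappa$, and we
conclude by Proposition~\ref{prop:heat}.
\end{proof}

\section{Arithmetic Chern characters}
\label{sec:chern}

\subsection{Normalized symmetric powers}
\label{subsec:sym}
Let $\ov{F}$ be a Hermitian vector bundle of rank $\ell$ on $X$. We set
\begin{equation}
\label{eqn:dn}
N_n = \rank \Sym^n(F) = \binom{n+\ell-1}{\ell-1},
\qquad
d_n = \binom{n+\ell}{\ell+1} = \frac{n(n+\ell)}{\ell(\ell+1)}N_n .
\end{equation}
For the quotient metric, the monomials of degree $n$ in an orthonormal basis of
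$F$ are orthogonal, and the one with exponent $I = (I_1,\ldots,I_{\ell})$ has
squared norm $I!/n!$. Let $\nu_n$ be the geometric mean of the $N_n$ numbers
$n!/I!$, so that $1 \leq \nu_n \leq \ell^n$. We denote by $\ov{F}_n$ the bundle
$\Sym^n(F)$ with $\nu_n$ times the quotient metric.

\begin{Proposition}
\label{prop:sym}
In $\aChow{}^*(X)_{\QQ}$, we have
\[
\ac_1(\ov{F}_n) = \frac{nN_n}{\ell}\,\ac_1(\ov{F}),
\qquad
\ach_2(\ov{F}_n) = d_n\,\ach_2(\ov{F})
+ \frac{1}{2}\binom{n+\ell-1}{\ell+1}\ac_1(\ov{F})^2 .
\]
\end{Proposition}

\begin{proof}
Summed over the exponents of degree $n$, the quantities $I_1I_2$ and $I_1^2$
have the generating functions $t^2/(1-t)^{\ell+2}$ and
$(t+t^2)/(1-t)^{\ell+2}$. So, writing $I \cdot x = \sum_i I_i x_i$, we have the
polynomial identities
\begin{equation}
\label{eqn:poly}
\begin{gathered}
\sum_I I \cdot x = \frac{nN_n}{\ell}\sum_i x_i, \\
\sum_I (I \cdot x)^2 = d_n\sum_i x_i^2
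+ \binom{n+\ell-1}{\ell+1}\Bigl(\sum_i x_i\Bigr)^2 .
\end{gathered}
\end{equation}

First, let $\ov{F}$ be an orthogonal sum of line bundles with classes $x_i$.
Then $\ov{F}_n$ is an orthogonal sum of line bundles with classes
$I \cdot x + a(\epsilon_I)$, where $\epsilon_I = \log(n!/I!) - \log\nu_n$. We
have $a(\epsilon_I)^2 = 0$ and $\sum_I \epsilon_I = 0$. By symmetry,
$\sum_I I_i\epsilon_I = (n/\ell)\sum_I \epsilon_I = 0$. Thus the $\epsilon_I$
contribute nothing, and both formulae follow from \eqref{eqn:poly}.

In general, let $\delta(\ov{F})$ be the difference of the two sides of either
formula. It commutes with pull-backs. Its curvature form
$\omega(\delta(\ov{F}))$ vanishes, because \eqref{eqn:poly} gives identities of
invariant polynomials, which we may apply to the curvature of $\ov{F}$.
Pull-back to a projective bundle is injective by the projection formula, so we
may assume that $F$ has a full flag $F^{(1)} \subset \cdots \subset F^{(\ell)}$.
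The vector bundle $\sum_i F^{(i)} \boxtimes \OO(-i\infty)$ on $X \times \PP^1$
restricts to $F$ at $0$ and to $\bigoplus_i F^{(i)}/F^{(i-1)}$ at $\infty$. Give
it a metric which is the given one at $0$ and an orthogonal sum at $\infty$. For
any class $\delta$ on $X \times \PP^1$, the restrictions at $0$ and $\infty$
differ by $\pm a(\int_{\PP^1}\omega(\delta)\log|t|^2)$ \cite[4.4.6]{GSInt}.
Hence $\delta(\ov{F}) = 0$ by the first case.
\end{proof}

\subsection{The case of $\ov{E} \otimes \ov{E}{}^{\vee}$}
Let $\ov{F} = \ov{E} \otimes \ov{E}{}^{\vee}$, where $\ov{E}$ has rank $r$.
Since $\ach$ is multiplicative and
$\ach_i(\ov{E}{}^{\vee}) = (-1)^i\ach_i(\ov{E})$, we have $\ac_1(\ov{F}) = 0$
and $\ach_2(\ov{F}) = (r-1)\ac_1(\ov{E})^2 - 2r\,\ac_2(\ov{E})$. Thus
Proposition~\ref{prop:sym} gives
\begin{equation}
\label{eqn:dis}
\ac_1(\ov{F}_n) = 0,
\qquad
f_*\ach_2(\ov{F}_n) = -d_n\,\adis_{X/Y}(\ov{E}).
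\end{equation}

\section{Proof of the relative Bogomolov inequality}

\subsection{Statement}

\begin{Theorem}
\label{thm:main}
Let $f : X \to Y$ be as in \S\ref{subsec:family}, $\ov{E}$ a Hermitian vector
bundle on $X$, and $y$ a closed point of $Y_{\QQ}$. Assume that $f$ is smooth
over $y$ and that $E|_{X_{\bar{y}}}$ is semistable. Let $S$ be a relatively
compact subset of $Y(\CC)$ such that $X_z$ is smooth for all $z \in S$. Then
$\adis_{X/Y}(\ov{E})$ is weakly positive at $y$ with respect to $S$.

In particular, if $y$ extends to $\tilde{y} : \Spec(O_{\kappa(y)}) \to Y$, where
$O_{\kappa(y)}$ is the ring of integers of the residue field of $y$, then
$\adeg(\tilde{y}^*\adis_{X/Y}(\ov{E})) \geq 0$.
\end{Theorem}

\subsection{Outline of the proof}
Let $V_n$ be a negative twist of $\Sym^n(E \otimes E^{\vee})$. In Step~1 we
write down a section of $\lambda(\ov{V}_n)^{-1}$ on $U$ which does not vanish at
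$y$. In Step~2 we bound the logarithm of its norm by $O(N_n\,n\log n)\,g_D$. In
Step~3 we find that the class of $\lambda(\ov{V}_n)^{-1}$ is
$d_n\adis_{X/Y}(\ov{E})$ up to terms of size $O(N_n\,n)$. We then divide by
$d_n$, which is of order $N_n\,n^2$.

\subsection{Complete proof}
Choose a compact set $K \subseteq Y(\CC)$ which contains $S$ and whose interior
meets $\Gamma(\CC)$ for each component $\Gamma$ of $D$. Choose a Green function
$g_D$ of $D$ with $g_D \geq 1$ on $K$. We set
$\ov{F} = \ov{E} \otimes \ov{E}{}^{\vee}$ and use the notation of
\S\ref{subsec:sym}. Below, $n \geq 2$, and $C$ denotes constants independent of
$n$ and $z$.

\medskip
{\bf Step 1.}\quad
Taking a high power of a very ample line bundle, we find a Hermitian line bundle
$\ov{A}$ on $X$ with $\deg(A|_{X_y}) > \max\{0, \deg\omega_{X_y}\}$, and a
section $b \in H^0(X, A^{\otimes 2})$ which is not identically zero on $X_y$.
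Let $B$ be the zero scheme of $b$. Choose a Hermitian line bundle $\ov{H}$ on
$Y$ such that $f_*(F|_B) \otimes H$ and $f_*(A|_B) \otimes H$ are generated by
finitely many global sections
\[
t_i \in H^0(B, F \otimes f^*H), \qquad t'_j \in H^0(B, A \otimes f^*H).
\]
We set
$\ov{V}_n = \ov{F}_n \otimes \ov{A}{}^{-1} \otimes f^*\ov{H}{}^{\otimes (n+1)}$
and consider the exact sequence
\begin{equation}
\label{eqn:seq}
0 \longrightarrow V_n \overset{b}{\longrightarrow} V_n \otimes A^{\otimes 2}
\longrightarrow (V_n \otimes A^{\otimes 2})|_B \longrightarrow 0,
\end{equation}
which stays exact on $X_y$. The products $t_{i_1}\cdots t_{i_n}t'_j$ are
sections of its last term. Since $B$ is finite over a neighborhood of $y$, the
$t_i$ and the $t'_j$ span the corresponding spaces of sections on the finite
scheme $B_y$ over $\kappa(y)$. Hence the products span
$H^0(B_y, V_n \otimes A^{\otimes 2})$.

On a smooth projective curve in characteristic zero, tensor products of
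semistable bundles are semistable \cite[Theorem~3.1.4]{HL}. So
$F_n|_{X_{\bar{y}}}$, a direct summand of $F^{\otimes n}|_{X_{\bar{y}}}$, is
semistable of degree $0$. By the choice of $A$ and Serre duality,
\[
H^0(X_y, V_n) = 0, \qquad H^1(X_y, V_n \otimes A^{\otimes 2}) = 0 .
\]
Thus $H^1(X_y,V_n)$ has dimension
$m_n = N_n\left(\deg(A|_{X_y}) + \frac{1}{2}\deg\omega_{X_y}\right)$, and it is
spanned by the coboundaries of the products. Among these coboundaries, choose
$\theta_1, \ldots, \theta_{m_n} \in H^1(X,V_n)$ which restrict to a basis of
$H^1(X_y,V_n)$.

Let $U_n \subseteq U$ be the open set where $V_n$ has no non-zero section on the
fiber. It contains $y$. Over $U_n$, the sheaf $R^1f_*(V_n)$ is locally free of
rank $m_n$ and commutes with base change, and its determinant is
$\lambda(\ov{V}_n)^{-1}$. So $s_n = \theta_1 \wedge \cdots \wedge \theta_{m_n}$
is a section of $\lambda(\ov{V}_n)^{-1}$ over $U_n$ with $s_n(y) \neq 0$.

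\begin{Claim}
\label{claim:regular}
The section $s_n$ is regular on $U$ and vanishes on $U \setminus U_n$.
\end{Claim}

\begin{proof}
Locally on $U$, the complex $Rf_*(V_n)$ is represented, compatibly with base
change, by a map $d : P^0 \to P^1$ of free modules of finite rank. Let
$e_1, \ldots, e_k$ be a basis of $P^0$, and lift $\theta_i$ to
$\tilde{\theta}_i \in P^1$. Then, up to sign,
\[
s_n = (de_1 \wedge \cdots \wedge de_k \wedge \tilde{\theta}_1 \wedge \cdots
\wedge \tilde{\theta}_{m_n}) \otimes (e_1 \wedge \cdots \wedge e_k)^{-1}.
\]
This is regular, and it vanishes wherever $d$ is not injective on the fiber.
\end{proof}

{\bf Step 2.}\quad
Next we estimate the Quillen norm of $s_n$.

\begin{Claim}
\label{claim:norm}
There are positive integers $q_n = O(N_n\,n\log n)$ such that
$\log\|s_n\|_Q^2 \leq q_n\,g_D$ on $K \cap U(\CC)$.
\end{Claim}

\begin{proof}
Locally on $X(\CC)$, the section $t_i$ has holomorphic lifts, and two lifts
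differ by $b$ times a holomorphic section. Patching them by a partition of
unity, we get a $C^{\infty}$ section $\tilde{t}_i$ on $X(\CC)$ which is locally
a holomorphic lift plus $b$ times a $C^{\infty}$ section. In particular,
$b^{-1}\db\tilde{t}_i$ is $C^{\infty}$. We define $\tilde{t}'_j$ in the same
way. A product of these sections again has this local form. Hence the coboundary
of $t_{i_1}\cdots t_{i_n}t'_j$ in \eqref{eqn:seq} is represented, up to sign, by
\[
\eta = b^{-1}\db\left(\tilde{t}_{i_1}\cdots\tilde{t}_{i_n}\tilde{t}'_j\right).
\]
By Leibniz's rule, $\eta$ is a sum of $n+1$ products of $n+1$ factors. The
factors come from the finite list $\tilde{t}_i$, $\tilde{t}'_j$,
$b^{-1}\db\tilde{t}_i$, $b^{-1}\db\tilde{t}'_j$, which does not depend on $n$.
Their restrictions to the smooth fibers over $K$ have uniformly bounded
pointwise norms, because $f^{-1}(K)$ is compact and the restriction of
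$(0,1)$-forms is given by the conjugate of the bundle map
$\Omega^1_X \to \omega_{X/Y}$. Since $\nu_n \leq \ell^n$, we get
\[
\|\eta\|_{L^2(X_z)}^2 \leq C^n\vol(X_z) \qquad (z \in K \cap U(\CC)).
\]

If $z \notin U_n(\CC)$, then $s_n(z) = 0$ and there is nothing to prove.
Otherwise we apply \eqref{eqn:hadamard} and Corollary~\ref{cor:torsion} with
$\ov{M} = \ov{A}{}^{-1}$. Note that $\nu_n$ and $f^*\ov{H}$ only multiply the
metric on $X_z$ by a constant, and so do not affect $\Delta$. We obtain
\[
\log\|s_n\|_Q^2(z) \leq C N_n\,n\log n \cdot \vol(X_z)
+ m_n\left(Cn + \log\vol(X_z)\right).
\]
Here $m_n = O(N_n)$, $g_D(z) \geq 1$, and
$\log\vol(X_z) \leq \vol(X_z) \leq C g_D(z)$ by Lemma~\ref{lem:area}. This
proves the claim.
\end{proof}

{\bf Step 3.}\quad
Let $\beta$ be the class given by Corollary~\ref{cor:RR} for
$\ov{M} = \ov{A}{}^{-1}$. We define $\gamma_n \in \aLChow(Y;U(\CC))_{\QQ}$ by
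\[
\gamma_n = d_n\,\adis_{X/Y}(\ov{E}) - N_n\,\beta
+ (n+1)m_n\,\ac_1(\ov{H}) + q_n\,(D,g_D).
\]
The Euler characteristic of $V_n$ on the fibers is $-m_n$. So the projection
formula gives an isometry
\[
\lambda(\ov{V}_n)^{-1} \simeq
\lambda(\ov{F}_n \otimes \ov{A}{}^{-1})^{-1} \otimes \ov{H}{}^{\otimes (n+1)m_n}.
\]
By Corollary~\ref{cor:RR} and \eqref{eqn:dis}, it follows that
$\gamma_n|_U = \ac_1(\lambda(\ov{V}_n)^{-1}) + a(q_n g_D)$ in
$\aChow{}^1(U)_{\QQ}$. Since $U$ and $Y$ have the same rational functions, there
are an integer $k > 0$ and an $L^1$-divisor $(Z,g)$ on $Y$ representing
$k\gamma_n$ such that
\[
Z|_U = k\zero(s_n),
\qquad
g = k\left(q_n g_D - \log\|s_n\|_Q^2\right) \quad\text{on } U(\CC).
\]
By Step~1, $Z|_U$ is effective and $y \notin \Supp(Z)$. By
Claim~\ref{claim:norm}, $g \geq 0$ on $K \cap U(\CC)$, and in particular on $S$.
By Lemma~\ref{lem:effective} and the choice of $K$, the components of $D$ have
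non-negative multiplicity in $Z$. All other prime divisors meet $U$, so $Z$ is
effective. Thus $\gamma_n/d_n$ is semi-ample at $y$ with respect to $S$.

Finally,
\[
\adis_{X/Y}(\ov{E}) - \frac{\gamma_n}{d_n}
= \frac{N_n}{d_n}\,\beta - \frac{(n+1)m_n}{d_n}\,\ac_1(\ov{H})
- \frac{q_n}{d_n}\,(D,g_D).
\]
The three classes on the right lie in $\aLChow(Y;S)_{\QQ}$ and do not depend on
$n$. Their coefficients are rational, and are $O(\log n/n)$ by \eqref{eqn:dn}.
Hence $\adis_{X/Y}(\ov{E})$ is weakly positive at $y$ with respect to $S$.

For the last assertion, let $S$ be the set of complex points lying over $y$.
Then $\adeg \circ \tilde{y}^*$ is a linear form on $\aLChow(Y;S)_{\QQ}$ which is
non-negative on semi-ample classes. Apply it to the above equality and let
$n \to \infty$. \qed

\end{document}
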